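# Hitting times and cutoff without reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lancia, Nardi and Scoppola gave a sufficient condition for cutoff: a concentrated hitting time followed by a fast coupling. We replace it by necessary and sufficient conditions that preserve the cutoff-window. For lazy reversible chains with arbitrary initial laws, cutoff is equivalent to a statement about hitting times, with no product condition. For arbitrary chains, cutoff together with a weak form of relaxation is equivalent to concentration of hitting times along arithmetic progressions. We also bound the gap between mixing and hitting times of non-reversible chains, by means of a new maximal inequality, and show that the bound for lazy chains has the optimal order. The extremal examples are random walks on a cycle, and they disprove a conjecture of Hermon.

## 1 Introduction and Main Results

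This paper studies how far hitting times determine the cutoff phenomenon, the abrupt convergence of a family of Markov chains to equilibrium. See [12] for background. Our starting point is the main result of Lancia, Nardi and Scoppola [11, Theorem 1.2 and Corollary 1.3]. It does not assume reversibility and it controls the cutoff-window. However, it is only a sufficient condition, and it requires fast mixing from every state of a target set.

Section 1.1 fixes the notation and Section 1.2 reviews earlier work. The results are stated in Section 1.3 and discussed in Section 1.4. Section 2 contains the proofs of the general theorems, and Section 3 the applications and counterexamples.

### 1.1 Setting and notation

All chains are finite, irreducible and aperiodic, and time is discrete unless stated otherwise. A chain $X_t$ has state space $\Omega$, transition matrix $P$, stationary law $\pi$ and initial law $\mu$. We put $\mu^t=\mu P^t$. In a family these objects carry an index $n$, which we often omit. The chain is *lazy* if $P(x,x)\ge 1/2$ for all $x$.

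Let $\mathcal F$ be the set of functions $\Omega\to[0,1]$, and let $\|\cdot\|_p$ be the norm of $L^p(\pi)$. The distance from equilibrium is
$$d(t)=\|\mu^t-\pi\|_{\rm TV}=\max_{f\in\mathcal F}\,[\mu^t(f)-\pi(f)].$$

**Definition 1.1.** Let $a_n,b_n$ be positive integers with $b_n/a_n\to0$. Non-increasing functions $F_n$ with values in $[0,1]$ *drop at* $(a_n,b_n)$ if, with $\theta$ running over the integers,
$$\lim_{\theta\to\infty}\liminf_{n\to\infty}F_n(a_n-\theta b_n)=1,\tag{1.1}$$
$$\lim_{\theta\to\infty}\limsup_{n\to\infty}F_n(a_n+\theta b_n)=0.\tag{1.2}$$
The family has *cutoff at* $(a_n,b_n)$ if $d_n$ drops at $(a_n,b_n)$.

**Definition 1.2.** Let $T_A^{(m)}=\min\{t\in\{0,m,2m,\dots\}:X_t\in A\}$ and $T_A=T^{(1)}_A$. Put
$$h(t)=\max_{A\subseteq\Omega}\,[\pi(A)-\mathbb P_\mu(T_A\le t)],\qquad H^{(m)}(\alpha,t)=\max_{\pi(A)\ge\alpha}\mathbb P_\mu(T^{(m)}_A>t),$$
and $H=H^{(1)}$. We call $h$ the *hitting distance*.

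Directly from the definitions,
$$H(1-\delta,t)-\delta\le h(t)\le d(t),\qquad h(t)\le\max\{\alpha,H(\alpha,t)\}.\tag{1.3}$$
We write $t_{\rm mix}(\varepsilon)$ and ${\rm hit}_\alpha(\varepsilon)$ for the first times at which $d$ and $H(\alpha,\cdot)$, respectively, are at most $\varepsilon$.

**Definition 1.3.** The following quantities do not depend on $\mu$:
$$r(\eta)=\min\{s\ge1:\ \mathbb P_\pi(T_A>s)\le\eta\text{ whenever }\pi(A)\ge1/2\},$$
$$\rho(t)=\max_{f\in\mathcal F}\|P^tf-\pi(f)\|_1,$$
$$t_*=\min\{t\ge1:\ \|P^tf\|_2\le e^{-1}\|f\|_2\text{ whenever }\pi(f)=0\}.$$

The function $\rho$ is non-increasing and $\rho(jt_*)\le e^{-j}$. Also $r(\eta)\le C_\eta t_*$, by Lemma 2.2. The *product condition* is $t_*=o(a_n)$.

### 1.2 Cutoff and hitting times in earlier work

Peres and Sousi [15] and Oliveira [13] showed that hitting times of large sets give the mixing time of a lazy or continuous-time reversible chain up to a constant factor. Without reversibility one must average over time, or let the targets move as in Sousi and Winkler [16]. Constant factors are too coarse to detect cutoff.

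Following the birth-and-death case [5], Basu, Hermon and Peres [2] proved for lazy reversible chains that
$$t_{\rm mix}(\varepsilon)\le{\rm hit}_{1-\delta}(\varepsilon-\delta)+C_\delta\,t_*.\tag{1.4}$$
They deduced that worst-case cutoff is equivalent to concentration of hitting times. Hermon [8] extended this to given initial laws, assuming the product condition.

For non-reversible chains in continuous time, Hermon proved (1.4) with an error of order $t_*\log t_*$; see [8, Proposition 1.9] and the remarks after it. He conjectured that the logarithm can be removed [8, Conjecture 1.10].

Time averaging is known to govern stationary hitting times and the singular-value gap [9, 3, 7]. Sufficient conditions for cutoff of other kinds appear in [4] and [14].

### 1.3 Key results

The first theorem contains the criterion of [11] and supplies a converse.

**Theorem 1.1.** *Consider a family of chains with arbitrary initial laws.*

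*(i) Suppose that $h_n$ satisfies (1.1). Then there is cutoff at $(a_n,b_n)$ if and only if $h_n$ satisfies (1.2) and, for every $K\ge1$,*
$$\lim_{\theta\to\infty}\limsup_{n\to\infty}\ \max_{0\le s\le Kb_n}\|\mu_n^{a_n+\theta b_n}-\mu_n^{a_n+\theta b_n+s}\|_{\rm TV}=0.\tag{1.5}$$

*(ii) If the chains are lazy and reversible, there is cutoff at $(a_n,b_n)$ if and only if $h_n$ drops at $(a_n,b_n)$.*

The next theorem reverses the first chain of inequalities in (1.3).

**Theorem 1.2.** *For each $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. For any chain and initial law, put $r=r(\delta/102)$. Then, for $t,s\ge0$,*
$$d(t+s)\le H(1-\delta,t)+\delta$$
*in each of these cases:*

*(i) $s\ge C_\delta\,t_*\log(2+r)$;*

*(ii) the chain is lazy and $s\ge C_\delta\,t_*\log(2+r^2/t_*)$;*

*(iii) the chain is lazy and $t+s\ge C_\delta\,r^2$, where $s=0$ is allowed;*

*(iv) the chain is lazy and reversible and $s\ge C_\delta\,r$.*

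For lazy chains, the coupling hypothesis of [11] can therefore be replaced by a hitting estimate. The conclusion then gives the whole shape of the cutoff.

**Corollary 1.3.** *Consider a family of lazy chains. Suppose there are sets $A_n$ and numbers $R_n\ge1$ such that $\mathbb E_{\pi_n}T_{A_n}\le R_n$, and $\mathbb E_xT_B\le R_n$ whenever $x\in A_n$ and $\pi_n(B)\ge1/2$. If $t_n/R_n^2\to\infty$, then*
$$\sup_{t\ge t_n}\big|d_n(t)-\mathbb P_{\mu_n}(T_{A_n}>t)\big|\to0.$$

Our main characterization needs no reversibility, laziness or spectral assumption.

**Theorem 1.4.** *For any family of chains with any initial laws, the following are equivalent.*

*(a) There is cutoff at $(a_n,b_n)$, and*
$$\lim_{\theta\to\infty}\limsup_{n\to\infty}\rho_n(\theta b_n)=0.\tag{1.6}$$

*(b) For every integer $k\ge1$ and every $\alpha\in(0,1)$, the functions $H_n^{(kb_n)}(\alpha,\cdot)$ drop at $(a_n,b_n)$.*

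*The same holds when $d_n$ and $H_n^{(m)}$ are maximized over the initial state.*

The last theorem shows that the error terms above are needed, and so is the sampling in (b).

**Theorem 1.5.** *(i) Let $0<\delta<\varepsilon<1$. There are $c>0$ and $M_0$ such that, for all integers $M\ge M_0$ and $N\ge M^2$, some lazy random walk on $\mathbb Z_N$ started at a point satisfies $t_*\asymp N^2/M^2$, $r(\eta)\asymp_\eta N$ for $\eta\le1/10$, and*
$$t_{\rm mix}(\varepsilon)-{\rm hit}_{1-\delta}(\varepsilon-\delta)\ge c\,t_*\log M.\tag{1.7}$$
*Inequality (1.7) also holds for the continuous-time version of the walk.*

*(ii) Some family of lazy walks has cutoff at a time $a_n$ and satisfies the product condition, while every non-empty set has expected hitting time $o(a_n)$.*

*(iii) Some family of lazy chains with $t_*=O(b_n)$ and $t_*\log t_*=O(a_n)$ has two sequences of initial laws with the following properties. For both, $h_n$ and all the $H_n(\alpha,\cdot)$ drop at $(a_n,b_n)$. The first has cutoff at $(a_n,b_n)$. The second has no cutoff at any time.*

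### 1.4 Discussion of the results

**Remark 1.1.** In [11], $\pi_n$ concentrates on nested sets $A_{n,\theta}$ with hitting times $\zeta_n^\theta$. Up to rounding, $a_n=\mathbb E\zeta_n^1$ and $b_n=2(\Delta_n+\sigma[\zeta_n^1])$, where $\sigma$ is the standard deviation. The hypotheses there give $\mathbb E\zeta^\theta_n\ge a_n-\theta\Delta_n$ for large $\theta$ and $n$, and $\sigma[\zeta_n^\theta]\le\sigma[\zeta_n^1]$. Chebyshev's inequality then gives (1.1) for $h_n$. The coupling hypothesis gives (1.2) and (1.5). Thus Theorem 1.1(i) contains that criterion.

The inclusion is strict. For a random walk on a group started at a point, all states mix equally slowly, so the hypotheses of [11] cannot hold for the unprojected chain.

**Remark 1.2.** Compared with [2, 8], Theorem 1.1(ii) removes the product condition and preserves windows smaller than $t_*$. Theorem 1.2(iv) replaces $t_*$ in (1.4) by $r$, at the price of a worse dependence on $\delta$.

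For lazy non-reversible families, (1.3) and Theorem 1.2 show that cutoff at $(a_n,b_n)$ is equivalent to the drop of $h_n$, provided that for every $\eta$
$$r(\eta)^2=o(a_n)\qquad\text{or}\qquad t_*\log\big(2+r(\eta)^2/t_*\big)=O(b_n).$$

**Remark 1.3.** In Theorem 1.5(i) we have $r^2/t_*\asymp M^2$. Hence Theorem 1.2(ii) has the optimal order throughout the range $r\lesssim t_*\lesssim r^2$. Taking $M=M_0$ shows that the threshold $r^2$ in case (iii) is optimal.

Letting $M\to\infty$ disproves Hermon's conjecture. It also disproves the maximal inequality of [8, Conjecture 2.5], which would imply it. Proposition 2.6 below shows that such an inequality does hold after time averaging.

**Remark 1.4.** For non-reversible chains we do not characterize cutoff alone by hitting times alone. Theorem 1.1(i) assumes (1.1) and uses (1.5). Theorem 1.4 includes (1.6), which does not follow from cutoff (Section 3.4). By Theorem 1.5(ii) and (iii), the direct extension of Theorem 1.1(ii) fails in both directions, even under the product condition.

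## 2 Proof of Main Results

We use the notation
$$\bar P_w=\frac1w\sum_{j=0}^{w-1}P^j,\qquad \bar d(t,w)=\|\mu^t\bar P_w-\pi\|_{\rm TV},\qquad \phi(u)=\max_{f\in\mathcal F}\|P^u(I-P)f\|_1.$$
Both $\bar d(\cdot,w)$ and $\phi$ are non-increasing. We begin with some known facts.

**Lemma 2.1** (Starr [17]; see also [2]). *If $P$ is reversible, then $\big\|\sup_{j\ge0}|P^{2j}f|\big\|_2\le2\|f\|_2$ for all $f$.*

**Lemma 2.2.** *(a) If $P$ is lazy and $f\in\mathcal F$, then $\|P^u(I-P)f\|_\infty\le(u+1)^{-1/2}$. Hence $\|\mu^u-\mu^{u+s}\|_{\rm TV}\le s(u+1)^{-1/2}$.*

*(b) Always $\phi(jt_*)\le e^{-j}$. If $P$ is lazy, $\phi((j+1)t_*)\le e^{-j}t_*^{-1/2}$. If $P$ is lazy and reversible, $\phi(u)\le1/(u+1)$.*

*(c) $\mathbb P_\pi(T_A^{(m)}>Jm)\le(1/J+\rho(m))/\pi(A)^2$. In particular $r(\eta)\le C_\eta t_*$.*

*Proof.* (a) Write $P=(I+Q)/2$ with $Q$ stochastic, and let $\beta_u$ be the Binomial$(u,1/2)$ mass function. Then $P^u(I-P)=\frac12\sum_j(\beta_u(j)-\beta_u(j-1))Q^j$. By unimodality, the absolute values of the coefficients sum to $\max_j\beta_u(j)\le(u+1)^{-1/2}$.

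(b) The first two bounds follow from the definition of $t_*$ and from (a), since $(I-P)f$ has mean zero. The third follows from the spectral theorem and the inequality $\lambda^u(1-\lambda)\le1/(u+1)$ on $[0,1]$.

(c) Under $\mathbb P_\pi$, distinct terms of $\sum_{j=1}^J\mathbf 1_A(X_{jm})$ have covariance at most $\rho(m)$. Apply Chebyshev's inequality. For the last claim take $J=\lceil8/\eta\rceil$ and $m=t_*\lceil\log(8/\eta)\rceil$. ∎

The next lemma is our substitute for reversibility. It says that an almost subharmonic function is almost constant along stationary paths. Put
$$V_sg(x)=\mathbb E_x\max_{0\le j\le s}|g(X_j)-g(x)|.$$

**Lemma 2.3.** *If $g\in\mathcal F$ and $Pg\ge g-1/L$, then $\pi(V_sg)\le5\sqrt{s/L}$.*

*Proof.* We may assume $s\le L$. Under $\mathbb P_\pi$ write
$$g(X_j)-g(X_0)=M_j+\sum_{i<j}(Pg-g)(X_i),$$
where $M_j$ is a martingale. Since $Pg-g$ has mean zero, $\|Pg-g\|_1=2\pi((g-Pg)_+)\le2/L$. Also
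$$\mathbb EM_s^2=s\,\pi\big(g^2-(Pg)^2\big)\le2s\,\pi((g-Pg)_+)\le2s/L.$$
Doob's inequality gives $\pi(V_sg)\le2\sqrt{2s/L}+2s/L\le5\sqrt{s/L}$. ∎

**Lemma 2.4.** *For all $t,u\ge0$ and $w\ge1$, we have $d(t+w+u)\le\bar d(t,w)+w\,\phi(u)$.*

*Proof.* For $f\in\mathcal F$ let $F=\max_{1\le j\le w}P^{u+j}f\in\mathcal F$. Then
$$\mu^{t+w+u}(f)=\frac1w\sum_{i=0}^{w-1}\mu^{t+i}(P^{u+w-i}f)\le\mu^t\bar P_w(F)\le\pi(F)+\bar d(t,w).$$
Moreover $F\le P^uf+\sum_{j=0}^{w-1}|P^{u+j}(I-P)f|$, so $\pi(F)\le\pi(f)+w\phi(u)$. ∎

### 2.1 The hitting distance

**Lemma 2.5.** *If $s\ge1$, $h(t)\ge1-\varepsilon$ and $h(t+s)\le\varepsilon$, then $\bar d(t+s,w)\le2\varepsilon+7(s/w)^{1/6}$.*

*Proof.* Choose $D$ with $\pi(D^c)+\mathbb P_\mu(T_D\le t)\le\varepsilon$. For $f\in\mathcal F$ put $g=\bar P_wf$, so that $|Pg-g|\le1/w$. Let $\gamma=(s/w)^{1/6}$ and $G=\{V_sg\le\gamma^2\}$. By Lemma 2.3, $\pi(G^c)\le5\gamma$.

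For $y\in[0,1]$ let $B=\{g\le y\}\cap D\cap G$. Since $h(t+s)\le\varepsilon$ and $B\subseteq D$,
$$\mathbb P_\mu(t<T_B\le t+s)\ge\pi(g\le y)-2\varepsilon-5\gamma.$$
From any state of $B$, the value of $g$ exceeds $y+\gamma$ within $s$ steps with probability at most $\gamma$. By the strong Markov property,
$$\mathbb P_\mu\big(g(X_{t+s})>y+\gamma\big)\le\pi(g>y)+2\varepsilon+6\gamma.$$
Integrating over $y$ gives $\mu^{t+s}\bar P_w(f)\le\pi(f)+2\varepsilon+7\gamma$. ∎

*Proof of Theorem 1.1.* Suppose that $h_n$ drops, and fix $\varepsilon>0$. By Lemma 2.5 there are integers $\theta_0$ and $K$ such that
$$\bar d_n(a_n+\theta_0b_n,Kb_n)\le3\varepsilon\quad\text{for large }n.\tag{2.1}$$

(i) For $\theta\ge\theta_0$, (2.1) bounds $d_n(a_n+\theta b_n)$ by $3\varepsilon$ plus the maximum in (1.5). So (1.5) gives (1.2) for $d_n$, while (1.1) follows from $d_n\ge h_n$. Conversely, cutoff gives (1.2) for $h_n$ by (1.3), and (1.5) by the triangle inequality.

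(ii) If $h_n$ drops, apply Lemma 2.4 to (2.1) with $u=\lceil K/\varepsilon\rceil b_n$. By Lemma 2.2(b), $d_n(a_n+\theta b_n)\le4\varepsilon$ for large $n$, where $\theta=\theta_0+K+\lceil K/\varepsilon\rceil$. Together with $d_n\ge h_n$, this gives cutoff.

The converse follows the argument of [2]. Choose $E$ with $\pi(E)+\mu^t(E^c)=1-d(t)$, and let $D=\{\sup_jP^j\mathbf 1_E\le1/2\}$. Lemma 2.1, applied to $\mathbf 1_E$ and $P\mathbf 1_E$, gives $\pi(D^c)\le32\pi(E)$. The strong Markov property gives $\mathbb P_\mu(T_D\le t)\le2\mu^t(E^c)$. Thus $1-h(t)\le32(1-d(t))$. Since also $h\le d$, cutoff implies that $h_n$ drops. ∎

### 2.2 A maximal inequality for arbitrary chains

**Proposition 2.6.** *Let $0<\eta\le1/16$, $r=r(\eta)$ and $w\ge2r\eta^{-5}$. For every $f\in\mathcal F$,*
$$\pi\Big(\sup_{t\ge0}P^t\bar P_wf>\pi(f)+51\eta\Big)\le2\eta.$$

*Proof.* We take union bounds over longer and longer time intervals. After each one, a concentration estimate reduces the exceptional mass back to $2\eta$, at a summable cost in the threshold.

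Put $L_k=2^k\lceil r\eta^{-4}\rceil$ and $\gamma_k=5\eta2^{-k/2}$. Then $L_0\le\eta w$ and $\sum_k\gamma_k\le18\eta$. If $g\in\mathcal F$ and $Pg\ge g-1/L_k$, then
$$\pi(g\le y)\ge\tfrac12\ \Longrightarrow\ \pi(g>y+\gamma_k)\le2\eta.\tag{2.2}$$
Indeed, a stationary path starting in $\{g>y+\gamma_k\}$ either avoids $\{g\le y\}$ up to time $r$, or sees $g$ change by more than $\gamma_k$ by that time. The first event has probability at most $\eta$ by the definition of $r$. So does the second, by Lemma 2.3 and Markov's inequality. In the same way, $\pi(g\ge y)\ge1/2$ implies $\pi(g<y-\gamma_k)\le2\eta$.

Let $g_t=P^t\bar P_wf$, so that $Pg_t=g_{t+1}$ and $|g_{t+1}-g_t|\le1/w$. For an interval $I$ of integers let $\Psi_I=\max_{t\in I}g_t$, with $\Psi_\emptyset=0$.

*Step 1: short intervals.* Let $y$ be a median of $g_a$. The lower-tail bound with $k=0$ gives $\pi(f)=\pi(g_a)\ge y-7\eta$. Then (2.2) gives $\pi(g_a>\pi(f)+12\eta)\le2\eta$. Since $L_0\le\eta w$,
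$$\pi\big(\Psi_{[a,a+L_0)}>\pi(f)+13\eta\big)\le2\eta\quad\text{for all }a\ge0.\tag{2.3}$$

*Step 2: reducing the exceptional mass.* For $L_k\le a<b$ we claim that
$$\pi\big(\Psi_{[a-L_k,b)}>y\big)\le\tfrac12\ \Longrightarrow\ \pi\big(\Psi_{[a,b)}>y+\gamma_k\big)\le2\eta.\tag{2.4}$$
Define
$$G=\max_{a-L_k\le t<b}\Big(g_t-\frac{(a-t)_+}{L_k}\Big)_+ .$$
Then $\Psi_{[a,b)}\le G\le\Psi_{[a-L_k,b)}$. The term $t=a-L_k$ vanishes. For every other $t$ in the range,
$$g_t-\frac{(a-t)_+}{L_k}\le P\Big(g_{t-1}-\frac{(a-t+1)_+}{L_k}\Big)+\frac1{L_k}\le PG+\frac1{L_k}.$$
So $PG\ge G-1/L_k$, and (2.2) applied to $G$ proves (2.4).

*Step 3: long intervals.* We show by induction on $k$ that
$$\pi\Big(\Psi_{[a,a+L_k)}>\pi(f)+13\eta+\sum_{j<k}\gamma_j\Big)\le2\eta\quad\text{for all }a\ge L_k.\tag{2.5}$$
The case $k=0$ follows from (2.3). If $a\ge L_{k+1}$, then $[a-L_k,a+L_{k+1})$ is a union of three intervals covered by (2.5). Since $6\eta\le1/2$, (2.4) gives the case $k+1$. All thresholds in (2.5) are at most $\pi(f)+31\eta$.

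*Step 4: all scales together.* Fix $K$. We show by downward induction on $k\le K$ that
$$\pi\Big(\Psi_{[2L_k,2L_K)}>\pi(f)+31\eta+\sum_{j\ge k}\gamma_j\Big)\le2\eta.$$
For $k=K$ the interval is empty. For $k<K$, the interval $[L_k,2L_K)$ is the union of $[2L_{k+1},2L_K)$ and three intervals covered by (2.5). Since $8\eta\le1/2$, (2.4) with $a=2L_k$ completes the induction.

Take $k=0$ and let $K\to\infty$. Outside a set of mass at most $2\eta$, we get $g_t\le\pi(f)+49\eta$ for all $t\ge2L_0$. For $t<2L_0$ we have $g_t\le g_{2L_0}+2\eta$. ∎

*Proof of Theorem 1.2.* Let $\eta=\delta/102$ and $w\ge2r\eta^{-5}$. For $f\in\mathcal F$, the set $G=\{\sup_tP^t\bar P_wf\le\pi(f)+\delta/2\}$ has mass at least $1-\delta$ by Proposition 2.6. As in [2], we stop the chain when it enters $G$. This gives $\mu^t\bar P_w(f)\le\mathbb P_\mu(T_G>t)+\pi(f)+\delta/2$, and hence
$$\bar d(t,w)\le H(1-\delta,t)+\delta/2.\tag{2.6}$$
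By Lemma 2.4,
$$d(t+w+u)\le H(1-\delta,t)+\delta/2+w\phi(u).\tag{2.7}$$

Now take $w=\lceil2r\eta^{-5}\rceil$, which is $O_\delta(r)$ and therefore $O_\delta(t_*)$. By Lemma 2.2(b), $w\phi(u)\le\delta/2$ for the following choices:

- in case (i), $u=t_*\lceil\log(2w/\delta)\rceil$;
- in case (ii), $u=t_*\big(1+\lceil\log_+(2w/(\delta\sqrt{t_*}))\rceil\big)$;
- in case (iv), $u=\lceil2w/\delta\rceil$.

In each case $w+u$ has at most the stated order.

In case (iii), put $t'=t+s$. Lemma 2.2(a) gives $d(t')\le\bar d(t',w)+w/\sqrt{t'+1}$. If $t'\ge(2w/\delta)^2$, then (2.6) gives $d(t')\le H(1-\delta,t')+\delta\le H(1-\delta,t)+\delta$. ∎

*Proof of Corollary 1.3.* If $\pi(B)\ge1/2$, then $\mathbb E_\pi T_B\le2R_n$. So $r(\eta)\le\lceil2R_n/\eta\rceil$. Fix $\delta\le1/2$ and put $s=\lceil R_n/\delta\rceil$. For large $n$ and $t\ge t_n$, Theorem 1.2(iii) and the strong Markov property give
$$d(t+s)\le H(1-\delta,t+s)+\delta\le\mathbb P_\mu(T_{A_n}>t)+2\delta.$$
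In the other direction,
$$\mathbb P_\mu(T_{A_n}>t)\le d(t-s)+\mathbb P_\pi(T_{A_n}>s)\le d(t-s)+\delta.$$
By Lemma 2.2(a), $|d(t\pm s)-d(t)|\to0$ uniformly over $t\ge t_n$. Let $\delta\to0$. ∎

### 2.3 Hitting times along progressions

We first show that concentration of hitting times from one initial law forces fast hitting from equilibrium.

**Lemma 2.7.** *Let $\eta\in(0,1)$, $\alpha=\eta/8$ and $s\ge1$. If $H(1-\alpha,t)\ge9/10$ and $H(\alpha,t+s)\le1/10$, then $r(\eta)\le L:=\lceil800^2s\eta^{-4}\rceil$.*

*Proof.* Suppose that $\pi(A)\ge1/2$ and $\mathbb P_\pi(T_A>L)>\eta$. The function $g(x)=\mathbb E_x[\min(T_A,L)]/L$ vanishes on $A$, and satisfies $Pg\ge g-1/L$ and $\pi(g)>\eta$. Hence $B=\{g\ge\eta/2\}$ has mass at least $\eta/2$.

By Lemma 2.3, $G=\{V_sg\le\eta/20\}$ has mass at least $1-\alpha$. Choose $D$ with $\pi(D)\ge1-\alpha$ and $\mathbb P_\mu(T_D\le t)\le1/10$. Both $A\cap D\cap G$ and $B\cap D\cap G$ have mass at least $\alpha$. So, with probability at least $7/10$, both are first hit during $(t,t+s]$.

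On that event $g$ changes by at least $\eta/2$ within $s$ steps of the first visit to their union. The union lies in $G$, so this has probability at most $1/10$, a contradiction. ∎

The next lemma is a quantitative form of the marker argument behind Rokhlin's lemma (compare [10]). Subscripts indicate the transition matrix.

**Lemma 2.8.** *Let $\eta\le1/2$, let $R,R'\ge1$ be integers, and put $K=\lceil R/\eta\rceil$ and $k=(2K)!$. There is $U=U(\eta,R,R')$ such that*
$$r_Q(\eta)\le R\ \text{ and }\ r_{Q^k}(\eta)\le R'\quad\Longrightarrow\quad\rho_Q(U)\le52\eta.$$

*Proof.* Let $X$ be the stationary $Q$-chain, let $f\in\mathcal F$, and put $f_j=Q^jf$. Set $\ell=2K+kR'$ and $\Lambda=2K+\ell$. Choose an integer $J$ with $(\Lambda+1)^2\le\eta^2\sqrt J$, and let $U=J\Lambda$.

*Step 1: an almost deterministic shift.* The numbers $\|f_j\|_2^2$ are non-increasing and lie in $[0,1]$. So $\|f_u\|_2^2-\|f_{u+\Lambda}\|_2^2\le1/J$ for some $u\le U-\Lambda$. For $j,s\ge0$ with $j+s\le\Lambda$,
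$$\mathbb E\big(f_{u+j}(X_s)-f_{u+j+s}(X_0)\big)^2=\|f_{u+j}\|_2^2-\|f_{u+j+s}\|_2^2\le1/J.$$
Put $y_j=\lfloor f_{u+j}/\eta+\xi\rfloor$. If $\xi$ is uniform in $[0,1)$, two numbers at distance $z$ are rounded differently with probability at most $z/\eta$. We can therefore fix $\xi$ so that the event
$$\mathcal G=\{y_j(X_s)=y_{j+s}(X_0)\text{ whenever }j,s\ge0,\ j+s\le\Lambda\}$$
has probability at least $1-\eta$.

For $0\le j<2K$ define the word $W_j(x)=(y_j(x),\dots,y_{j+\ell}(x))$. Let $\mathcal D$ be the event that $W_0(X_0),\dots,W_{2K-1}(X_0)$ are all distinct.

*Step 2: words must repeat.* Mark each of the finitely many possible words with probability $1/K$, independently of each other and of $X$. Let
$$B=\{x:\ W_j(x)\text{ is marked for some }j<K\}.$$
On $\mathcal G$, for $s\le K$, we have $X_s\in B$ exactly when some $W_j(X_0)$ with $s\le j<s+K$ is marked.

Thus, on $\mathcal G$, the indicator $\mathbf 1_B(X_s)$ is constant for $0\le s\le R$ unless some $W_j(X_0)$ with $j\in[0,R)\cup[K,K+R)$ is marked. It is therefore non-constant with probability at most $\eta+2R/K\le3\eta$.

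For each choice of marks, one of $B$ and $B^c$ has mass at least $1/2$. That set is hit by time $R$ with probability at least $1-\eta$. Averaging over the marks gives
$$\mathbb E\min\{\pi(B),\pi(B^c)\}\le4\eta,\qquad\text{so}\qquad\mathbb P\big(\mathbf 1_B(X_0)\ne\mathbf 1_B(X_K)\big)\le8\eta.$$
Given a path in $\mathcal G\cap\mathcal D$, these two indicators are independent, with mean $1-(1-1/K)^K\in[1/2,3/4]$. They differ with probability at least $3/8$. Hence $\mathbb P(\mathcal G\cap\mathcal D)\le22\eta$, and $\mathbb P(\mathcal G\setminus\mathcal D)\ge1-23\eta$.

*Step 3: excluding periodicity.* On $\mathcal G\setminus\mathcal D$ we have $W_i(X_0)=W_{i'}(X_0)$ for some $i<i'<2K$. Then $j\mapsto y_j(X_0)$ has period $i'-i$ on $[i,i'+\ell]$, and this period divides $k$. Therefore
$$y_{2K}(X_{ks})=y_{2K+ks}(X_0)=y_{2K}(X_0)\quad\text{for }0\le s\le R'.$$

Let $m$ be a median of $y_{2K}$ chosen among its values. Each of $\{y_{2K}\le m\}$ and $\{y_{2K}\ge m\}$ is visited by $(X_{ks})_{s\le R'}$ with probability at least $1-\eta$. It follows that $\pi(y_{2K}\ne m)\le25\eta$.

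So $f_{u+2K}$ is within $26\eta$ of a constant in $L^1(\pi)$, and hence within $52\eta$ of $\pi(f)$. Since $u+2K\le U$, the lemma follows. ∎

*Proof of Theorem 1.4.* We first record a consequence of (1.6). Let $Q=P^{b_n}$. By Lemma 2.2(c), (1.6) implies that $r_Q(\eta)$ is bounded in $n$ for each $\eta$. Also $\phi_Q(u)\le2\rho(ub_n)$. Apply (2.7) to $Q$, choosing first $w$ and then $u$ independently of $n$. For each $\delta$ this gives an integer $J$ such that, for large $n$,
$$d(t+Jb_n)\le H^{(b_n)}(1-\delta,t)+\delta\quad\text{for all }t.\tag{2.8}$$

(a) ⇒ (b). For $\delta\le1-\alpha$ we have $H^{(kb_n)}(\alpha,t)\ge H^{(b_n)}(1-\delta,t)$. Since $\delta$ can be arbitrarily small, cutoff and (2.8) give (1.1).

Let $t_0$ be the first multiple of $kb_n$ after $a_n+\theta b_n$. The Markov property at $t_0$ and Lemma 2.2(c), with $m=\theta kb_n$ and $J=\theta$, give
$$H^{(kb_n)}(\alpha,t_0+\theta^2kb_n)\le d(t_0)+\alpha^{-2}\big(1/\theta+\rho(\theta kb_n)\big).$$
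This proves (1.2).

(b) ⇒ (a). Apply Lemma 2.7 to $P^{kb_n}$, with $s$ independent of $n$. It shows that $r_{P^{kb_n}}(\eta)$ is bounded in $n$ for every fixed $k$ and $\eta$. Lemma 2.8 with $Q=P^{b_n}$ then gives (1.6).

Now (2.8) gives (1.2) for $d_n$. Looking at the chain at a multiple of $b_n$ in $[t,t+b_n]$ gives $d(t)\ge H^{(b_n)}(1-\delta,t+b_n)-\delta$. This proves (1.1).

For the worst-case version, apply Lemma 2.7 from an initial state attaining the lower bound $9/10$. All the other inequalities are uniform in the initial law. ∎

## 3 Some Applications and Counterexamples

Two of the models below have a height coordinate with a downward drift. Let $P'$ be a lazy walk on $\{0,\dots,L\}$ that steps down and up with fixed probabilities $q_->q_+>0$, and holds when a step is blocked. Let $P''$ be another chain, and put
$$\tilde P=\tfrac12(P'\otimes I+I\otimes P'').\tag{3.1}$$

**Lemma 3.1.** *Suppose all expected hitting times of $P''$ are at most $N$, where $N\ge1$. From any state of height $0$, the chain $\tilde P$ hits any set $B$ of mass at least $\alpha$ in expected time at most $C(\alpha,q_\pm)N$.*

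*Proof.* The stationary law $\pi'$ of $P'$ is a truncated geometric law. So $B$ contains a point $(y,z)$ with $y\le y_0(\alpha,q_\pm)$. Consider the following trial, started at height $0$. Wait until the second coordinate equals $z$, then run $y$ more steps, then wait until the height is $0$.

The first stage has mean duration at most $2N$. Condition on the choices of coordinate and on the moves of the second coordinate. The height at the end of the first stage then has law $(P')^m(0,\cdot)$ for some $m$. This law is at most $\pi'/\pi'(0)$, so it has bounded mean. By laziness and reversibility it gives mass at least $\pi'(0)$ to $0$.

Each trial therefore has mean duration $O(N)$ and visits $(y,z)$ with probability at least $\pi'(0)(q_+/2)^{y_0}$. Repeat the trial until it succeeds. ∎

### 3.1 The non-reversible walk on a cylinder

The walk of [11, Section 3.4] lives on $\{0,\dots,l-1\}\times\mathbb Z_m$. It steps down and up with probabilities $q/2$ and $(1-q)/2$, where $1/2<q<1$, and otherwise rotates with a fixed bias. For $m^2=o(l)$, the window obtained there is $O(m^2+\sqrt l)$.

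The lazy version of this walk has the form (3.1). By Lemma 3.1, Corollary 1.3 applies to the bottom layer with $R_n=O(m)$. Start at the top, and put $v=(2q-1)/4$ and $\sigma^2=1/4-v^2$. Whenever $m^2=o(l)$, the central limit theorem for first passage times gives
$$d\big(\lfloor l/v+\theta\sqrt l\rfloor\big)\to\mathbb P\big(Z>\theta v^{3/2}/\sigma\big),\qquad Z\sim\mathcal N(0,1).$$
The window is thus $\sqrt l$ in this whole range. The product structure also permits a direct computation, but the corollary needs only hitting estimates.

### 3.2 A rotating walk with rare jumps

Let $M$ be large, let $N\ge M^2$, and put $p=M^2/N^2\le1/N$. Let $K\ge64\log M$ be an integer and let $z_1,\dots,z_K\in\mathbb Z_N$. At each step the walk on $\mathbb Z_N$:

- holds with probability $1/2$;
- adds $1$ with probability $(1-p)/2$;
- *jumps*, adding a uniformly chosen $z_i$, with probability $p/2$.

The rotation visits every state quickly. The jumps give a spectral gap of order $p$, but many jumps are needed before the position at a fixed time is spread out.

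Appendix A shows that the $z_i$ can be chosen so that
$$t_*\asymp1/p,\qquad\max_{x,y}\mathbb E_xT_{\{y\}}\le CN,\qquad r(\eta)\asymp_\eta N\ \text{ for }\eta\le1/10.\tag{3.2}$$

We also need a counting bound. Start at $0$, and let $1\le j<j'$, $y\ge1$ and $t\le2j/p$. The number of jumps by time $t$ has mean and variance at most $j$. The number of unit steps has variance at most $t\le2jN^2/M^2$. A sum of at most $j'$ jumps takes at most $\binom{K+\lfloor j'\rfloor}{K}$ values. Chebyshev's inequality therefore gives a set $E$, depending on $t$, with
$$\mathbb P_0(X_t\notin E)\le\frac{j}{(j'-j)^2}+\frac1{y^2},\qquad\pi(E)\le\binom{K+\lfloor j'\rfloor}{K}\frac{3y\sqrt{2j}}{M}.\tag{3.3}$$
The same moment bounds, and hence (3.3), hold in continuous time and for the walk $(I+P)/2$.

*Proof of Theorem 1.5(i).* Take $K=\lceil64\log M\rceil$, $j=(\log M)/100$, $j'=2j$ and $y=M^{1/4}$. The binomial coefficient in (3.3) is at most $(e(K+j')/j')^{j'}\le M^{1/2}$. So both bounds in (3.3) tend to $0$ as $M\to\infty$, uniformly in $N$ and in
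$$t\le t_1:=\Big\lfloor\frac{\log M}{50p}\Big\rfloor.\tag{3.4}$$
Hence $t_{\rm mix}(\varepsilon)\ge t_1$ for large $M$.

By (3.2) and Markov's inequality, ${\rm hit}_{1-\delta}(\varepsilon-\delta)\le C_{\varepsilon,\delta}N\le C_{\varepsilon,\delta}/p$. This proves (1.7). In continuous time the expected hitting times are unchanged, and $t_*\le4/p$ by (A.2). The same proof applies. ∎

*Proof of Theorem 1.5(ii).* Take $N=M^2$ and $K=\lceil e^{\sqrt{\log M}}\rceil$, and put $j_0=\log M/\log K$, which tends to infinity with $M$. We show that there is cutoff at $a=\lfloor2j_0N\rfloor$. The other claims then follow from (3.2). The argument is in the spirit of [6]. Fix $\varepsilon\in(0,1)$.

For the lower bound, use (3.3) with $j=(1-\varepsilon)j_0$, $j'=(1-\varepsilon/2)j_0$ and $y=M^{\varepsilon/4}$. The binomial coefficient is at most $(K+1)^{j'}=M^{1-\varepsilon/2+o(1)}$. So $d(\lfloor(1-\varepsilon)a\rfloor)\to1$.

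For the upper bound, let $t=\lceil(1+\varepsilon)a\rceil$ and condition on the number $J$ of jumps. With probability tending to one, $J\ge(1+\varepsilon/2)j_0$ and $t-J\ge N$. Each of the other steps adds $1$ with probability $q=(1-p)/(2-p)\in[1/3,1/2]$. For $|\xi|\le N/2$,
$$|1-q+qe^{2\pi i\xi/N}|^2=1-4q(1-q)\sin^2(\pi\xi/N)\le e^{-3\xi^2/N^2}.$$
By Cauchy–Schwarz, Plancherel's identity and (A.1), the squared total variation distance of the conditional law from $\pi$ is at most
$$\Big(\frac{16\log M}{K}\Big)^{J}\sum_{\xi\ne0}e^{-3\xi^2/M^2}\le M^{-\varepsilon/2+o(1)}.$$
So $d(t)\to0$. Letting $\varepsilon$ decrease slowly with $M$ gives a window that is $o(a)$. ∎

### 3.3 Concentrated hitting times without cutoff

*Proof of Theorem 1.5(iii).* In (3.1), let $P''$ be the walk of part (i) with $N=M^2$. Let $P'$ have $q_-=1/3$, $q_+=1/6$ and $L=\lfloor t_1/26\rfloor$, with $t_1$ as in (3.4). Index the family by $n=M$, and put $a_n=12L\asymp N\log N$ and $b_n=N$.

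The matrix $\tilde P$ has an orthonormal basis of product eigenfunctions. The spectral gap of $P'$ is bounded below by a constant. So (A.2) gives $t_*=O(N)$, and hence $t_*\log t_*=O(a_n)$.

Start at height $L$, with any law for the second coordinate. The height has drift $-1/12$. It reaches any fixed level at time $12L+O(\sqrt L)$ in probability, and $\sqrt L=o(N)$. Sets of bounded height have mass arbitrarily close to $1$. Together with Lemma 3.1, this shows that $H_n(\alpha,\cdot)$ drops at $(a_n,b_n)$ for every $\alpha$. By (1.3), so does $h_n$.

For the first initial law, let the second coordinate be uniform. It then stays uniform and independent of the height. Thus $d_n$ is the distance from equilibrium of a biased walk on a segment, which drops at $(a_n,b_n)$; see [12, §18.2.1].

For the second initial law, let the second coordinate be $0$ with probability $1/2$ and uniform otherwise. By convexity, $d_n(13L)\le1/2+o(1)$. The second coordinate moves according to $(I+P'')/2$, and $26L\le t_1$. So (3.3) gives $d_n(26L)\ge1/2-o(1)$. Hence $d_n\to1/2$ throughout $[13L,26L]$, which excludes cutoff. ∎

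### 3.4 A sparse shift register

On $\{0,1\}^n$, at each step delete the oldest bit and append a new one, equal to $1$ with probability $1/(2n)$. From the all-ones state, $d(n-1)\ge1-1/(2n)$. From every state, $d(n)=0$. So there is cutoff at $(n,1)$, both from the all-ones state and in the worst case.

Let $f$ be the indicator that the $\lfloor n/2\rfloor$ oldest bits vanish. Then $P^{\lfloor n/2\rfloor}f$ is again an indicator, and its mean tends to $e^{-1/4}$. So $\rho_n(\lfloor n/2\rfloor)$ stays bounded away from $0$, and (1.6) fails for every $b_n=o(n)$. Condition (1.6) therefore cannot be deleted from Theorem 1.4(a).

## Appendix A. Estimates for the rotating walk

Represent frequencies by integers $\xi\in(-N/2,N/2]$, and put $\hat\nu(\xi)=K^{-1}\sum_{k=1}^Ke^{2\pi i\xi z_k/N}$.

**Choice of the jumps.** Following Alon and Roichman [1], choose the $z_k$ independently and uniformly. For $\xi\ne0$, Hoeffding's inequality for the real and imaginary parts gives $\mathbb P(|\hat\nu(\xi)|>\lambda)\le4e^{-K\lambda^2/4}$. Take $\lambda^2=16\log M/K$. Since $2M^2\cdot4M^{-4}<1$, some choice satisfies
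$$|\hat\nu(\xi)|^2\le\frac{16\log M}{K}\le\frac14\quad\text{for all }0<|\xi|\le M^2.\tag{A.1}$$

**Relaxation time.** The characters form an orthonormal eigenbasis, with eigenvalues
$$\hat P(\xi)=(1-p)\frac{1+e^{2\pi i\xi/N}}2+p\,\frac{1+\hat\nu(\xi)}2.$$
For $0<|\xi|\le M$, (A.1) gives $|\hat P(\xi)|\le1-p/4$. For $|\xi|>M$ we have $\cos(\pi\xi/N)\le1-4\xi^2/N^2\le1-4p$, so $|\hat P(\xi)|\le1-4p(1-p)$. Hence
$$|\hat P(\xi)|\le1-p/4\quad\text{for all }\xi\ne0.\tag{A.2}$$
On the other hand, $|\hat P(1)|\ge(1-p)\cos(\pi/N)-p\ge1-3p$. Thus $t_*\asymp1/p$.

**Hitting times.** Since $p\le1/N$, the probability of no jump in $4N$ steps is bounded below by a positive constant. Given this event, each step adds $1$ with probability at least $1/3$, so the walk goes around the whole cycle with probability at least $1/2$. Repeating this gives $\max_{x,y}\mathbb E_xT_{\{y\}}\le CN$. By Markov's inequality, $r(\eta)\le C_\eta N$.

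For the lower bound, let $A$ be an arc of $\lceil N/2\rceil$ points. At least $N/4$ states lie at forward distance more than $N/8$ from $A$. The probability of no jump in $\lfloor N/8\rfloor$ steps is at least $15/16$. So $\mathbb P_\pi(T_A>N/8)\ge15/64$, and $r(\eta)>N/8$ for $\eta\le1/10$. This proves (3.2).
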